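\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Dynamical theory of the anomalous restitution in the oblique impact on an elastic wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the time-dependent deformation of a smooth and perfectly elastic wall
under the grazing impact of a rigid body, and derive the normal restitution
coefficient $e$ without fitting parameters. We show
(i) that $e\le 1$ holds exactly for frictionless impacts below the Rayleigh speed,
while static elasticity gives $e=1$ even with friction,
(ii) that friction and the inertia of the wall together make $e$ of a sphere
exceed unity as $e-1\propto v_n^{3/5}\ln(1/v_n)$ at small normal speed $v_n$,
for arbitrarily weak friction and any tangential speed between zero and the
Rayleigh speed, and
(iii) that $e$ of a disk on a wall of finite thickness is linear in the tangent
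of the incident angle at low speed, and crosses unity at a critical angle which
we give explicitly.
The results (ii) and (iii) are the leading terms of an expansion for small $v_n$.
\end{abstract}

\maketitle

\section{Introduction}

A macroscopic body usually leaves a wall more slowly than it arrives. Part of its
kinetic energy is converted into heat, sound or permanent deformation. In the
mechanics of grains and machines these processes are represented by one number,
the coefficient of normal restitution
\begin{equation}
e=v_n'/v_n ,
\end{equation}
where $v_n$ and $v_n'$ are the normal speeds before and after the
impact \cite{stronge,johnson}. An oblique impact also has a tangential speed
$v_t$, and its incident angle $\gamma$ is given by $\tan\gamma=v_t/v_n$.

For normal impacts, the leading behavior of $e$ follows from continuum mechanics.
Viscosity gives $1-e\propto v_n^{1/5}$ \cite{kuwabara,brilliantov}, and the
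radiation of elastic waves gives $1-e\propto v_n^{3/5}$ \cite{hunter,reed}.

Oblique impacts are less well understood. The tangential motion can supply energy
to the normal motion, and $e>1$ has been reported in
experiments \cite{calsamiglia,louge}. Hayakawa and Kuninaka \cite{hk,kh} found the
same anomaly in a simulation without any dissipative element. They described it by
static elasticity with inputs measured in the simulation, and left the analysis of
the time-dependent deformation of the wall as an open problem. Here we carry out
this analysis for grazing impacts, and find a mechanism of $e>1$ which needs
neither plasticity nor roughness.

The paper proceeds as follows. Section II recalls the existing explanations, and
section III introduces the model. In section IV, we show that both friction and
inertia are necessary, and set up the perturbation theory. Sections V and VI treat
a sphere and a disk. Their main results are eqs.~(\ref{main1}), (\ref{main2}) and
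(\ref{main3}). Section VII discusses the mechanism and its range of validity, and
section VIII is the summary.

\section{Current understanding of the anomalous restitution}

Louge and Adams \cite{louge} observed that $e$ of a hard sphere on an
elastoplastic plate grows with $\tan\gamma$. They attributed this to a rotation of
the contact normal. Hayakawa and Kuninaka \cite{hk,kh} estimated the angle of
rotation from the static solution for a sliding punch \cite{galin}, and applied
the law of rigid impact to the tilted plane. Their formula needs three inputs: the
contact length, the friction coefficient at each $\gamma$, and the restitution
coefficient on the tilted plane. These are fitted or taken from the simulation.
The reorientation of the contact plane also explains negative $e$ of
nanoclusters \cite{saitoh}.

Other known routes to $e>1$ use thermal motion \cite{super}, vibration left by an
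earlier bounce \cite{bhadra}, or the roughness of the wall \cite{sommerfeld}. On
the other hand, Tasaki \cite{tasaki} proved $e\le1$ for a macroscopic ball in
thermal equilibrium and a translationally invariant wall which does not deform.

The dynamics of the wall has been studied in neighboring problems. Hunter
\cite{hunter} treated the normal impact on a half-space with the aid of the theory
of Miller and Pursey \cite{miller}. Stoneham and Harker \cite{stoneham} considered
the sound radiated by moving point loads as a source of friction. Coulomb friction
can destabilize the uniform sliding of elastic
bodies \cite{renardy,martins,adams,brener}. A moving oscillator can be unstable
when it outruns the waves of its support \cite{metrikine}. To our knowledge, none
of these studies gives $e$ of an oblique impact.

\section{Model and response of the wall}

\subsection{Our model}

The wall is an isotropic linear elastic body in $0<z<H$, initially at rest. Its
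bottom $z=H$ is fixed as in refs.~\cite{hk,kh}, and we also allow $H=\infty$. It
has density $\rho$, shear modulus $G$ and Poisson's ratio $0\le\nu<1/2$. We write
\begin{equation}
c=\sqrt{G/\rho},\qquad \kappa=\frac{1-2\nu}{2(1-\nu)},\qquad
\chi=3-4\nu,\qquad s_0=v_t/c ,
\end{equation}
and denote the Rayleigh speed by $c_R=s_Rc$. The displacement is ${\bf u}$, and $w$
is its $z$ component at the surface.

The projectile is a rigid sphere or disk of mass $m$ and radius $R$, which moves in
the $xz$ plane. For the disk we use plane strain, and masses and forces are per unit
length. The lowest point is at $x=X(t)$, $z=h(t)$, and ${\bf r}$ is the position on
the surface measured from this point. The pressure $p$ obeys
\begin{equation}\label{contact}
p\ge0,\qquad w\ge h-\frac{r^2}{2R},\qquad p\left(w-h+\frac{r^2}{2R}\right)=0 .
\end{equation}
In a grazing impact the whole contact slips. We therefore take the tangential
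traction on the wall to be $\mu p$ in the $x$ direction, with a constant friction
coefficient $\mu$. The equations of motion are
\begin{equation}\label{eom}
m\ddot h=-F,\qquad m\ddot X=-\mu F+\int d{\bf r}\,p\,\partial_xw,\qquad
F=\int d{\bf r}\,p ,
\end{equation}
with $h=0$, $\dot h=v_n$ and $\dot X=v_t$ at $t=0$.

Except in section IV A, we consider the limit $v_n\to0$ with $v_t<c_R$ and all other
parameters fixed. Then the size $a$ of the contact and the contact time $t_c$
satisfy $a\ll R$, $a\ll H$ and $a\ll ct_c$. We may replace $\dot X$ by $v_t$,
because its change is $O(v_n)$.

We expand around the steady sliding contact, as Hunter's theory expands around the
Hertzian contact. This presupposes that the steady contact has no self-excited
oscillation on the time scale $a/c$. We keep $\mu<1$, since uniform sliding
against a rigid body is ill-posed for $\mu>1$ \cite{renardy,martins}. We do not
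attempt a convergence proof for the expansion. The bound in section IV A and the
signs of the coefficients are established without approximation.

\subsection{Response of the wall to a moving load}

Let the pressure be a plane wave with wave vector ${\bf k}=k(\cos\theta,\sin\theta)$
and time factor $\exp(-i\Omega t)$. For the disk, $\cos\theta=\pm1$. The pressure
and the accompanying friction produce $w=\Phi p$, where
\begin{equation}\label{Phi}
\Phi({\bf k},\Omega)=g_n(k,\Omega)-i\mu\cos\theta\,g_t(k,\Omega).
\end{equation}
The compliances $g_n$ and $g_t$ are even in $\Omega$, and real below the lowest
eigenfrequency.

For $H=\infty$, Lamb's solution \cite{lamb} is $g_n=A(s)/Gk$ and $g_t=B(s)/Gk$, with
$s=\Omega/ck$ and
\begin{equation}\label{AB}
A=\frac{s^2n_p}{4n_pn_s-(2-s^2)^2},\qquad
B=\frac{2-s^2-2n_pn_s}{4n_pn_s-(2-s^2)^2}.
\end{equation}
Here $n_p=\sqrt{1-\kappa s^2}$ and $n_s=\sqrt{1-s^2}$. The values $A(0)=1-\nu$ and
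$B(0)=(1-2\nu)/2$ reproduce the solutions of Boussinesq and Cerruti \cite{johnson}.
For finite $H$ and $|s|<s_R$, the compliances approach these expressions
exponentially as $kH\to\infty$.

We need three properties of the response.

First, the Rayleigh wave is the lowest mode of a half-space at each $k$. Thus the
elastic energy $E_{el}$ of any displacement field satisfies
\begin{equation}\label{rayleigh}
E_{el}\ge\frac{\rho c_R^2}{2}\int dV\,|\nabla_{\parallel}{\bf u}|^2 ,
\end{equation}
where $\nabla_\parallel$ is the gradient along the surface. The same inequality
holds for finite $H$, because we can extend ${\bf u}$ by zero to $z>H$. Hence all
eigenfrequencies satisfy $\Omega_j(k)\ge c_Rk$. The expansion in normal modes with
surface amplitudes $w_j$,
\begin{equation}\label{modes}
g_n=\sum_j\frac{|w_j|^2}{\Omega_j^2-\Omega^2},
\end{equation}
shows that $g_n>0$ and $\partial_\Omega^2g_n>0$ for $|\Omega|<c_Rk$.

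Second, a load with frequency $\omega$ in the frame of the projectile has
$\Omega=\omega+v_tk\cos\theta$. For finite $H$, the fixed bottom gives a lower bound
$\Omega_j(k)\ge\Omega_0>0$, where $\Omega_0$ is of order $c/H$. Therefore
\begin{equation}\label{gap}
\Omega_j(k)-v_tk\ge(1-v_t/c_R)\,\Omega_0\equiv\omega_g>0 ,
\end{equation}
and $\Phi$ is analytic in $|\omega|<\omega_g$ for all ${\bf k}$.

Third, $B$ increases with $s$. To see this, we use the identity
\begin{equation}
n_pn_s=1-\frac{1+\kappa}{2}s^2-s^2Z,\qquad
Z=\frac{(n_p-n_s)^2}{2s^2}=\frac{(1-\kappa)^2s^2}{2(n_p+n_s)^2},
\end{equation}
which turns eq.~(\ref{AB}) into
\begin{equation}\label{BZ}
B=\frac{\kappa+2Z}{2(1-\kappa)-s^2-4Z}.
\end{equation}
The function $Z$ increases on $0<s<1$, and the denominator is positive up to its
zero at $s_R$. Thus we have, for every $\nu$,
\begin{equation}\label{Bpos}
B'(s)>0\qquad(0<s<s_R).
\end{equation}
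For small $s$, eq.~(\ref{BZ}) gives $B=B(0)+(\chi^2+1)s^2/16+O(s^4)$.

\section{The roles of friction and inertia}

\subsection{Impact without friction}

Let $\mu=0$, with no restriction on $v_n$. We introduce the total energy $E$ of the
wall and its pseudomomentum
$P=-\rho\int dV\,\partial_t{\bf u}\cdot\partial_x{\bf u}$. The equations of
elasticity give
\begin{equation}
\dot E=\int d{\bf r}\,p\,\partial_tw,\qquad \dot P=-\int d{\bf r}\,p\,\partial_xw .
\end{equation}
On the contact we have $\partial_tw=\dot h-\dot X\partial_xw$. It follows from
eq.~(\ref{eom}) that $m(\dot h^2+\dot X^2)/2+E$ and $m\dot X+P$ are conserved. If
$v_t'$ is the final tangential velocity, these two laws yield
\begin{equation}\label{EP}
\frac{m}{2}v_n^2(1-e^2)=E-\frac{v_t+v_t'}{2}P .
\end{equation}
From eq.~(\ref{rayleigh}) we also have
\begin{equation}
c_R|P|\le\frac{\rho}{2}\int dV\left(|\partial_t{\bf u}|^2
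+c_R^2|\partial_x{\bf u}|^2\right)\le E .
\end{equation}
Suppose that $e>1$ and $v_t\le c_R$. Energy conservation then requires
$|v_t'|<v_t$, so that the right hand side of eq.~(\ref{EP}) is not negative. This is
a contradiction. Thus, every frictionless impact of the model obeys
\begin{equation}\label{bound}
e\le1\qquad\text{for}\quad v_t\le c_R .
\end{equation}
The argument is an adaptation of Landau's criterion for superfluidity \cite{landau}.

\subsection{Impact with an instantaneous response}

Let us restore the friction, and split the response as
\begin{equation}
w=\hat g_0\,p+\delta w .
\end{equation}
The operator $\hat g_0$ multiplies each Fourier component by
$\Phi({\bf k},v_tk\cos\theta)$, and describes steady sliding. The remainder
$\delta w$ comes from $\omega\ne0$. We write $\langle f,g\rangle=\int d{\bf r}\,fg$.
The case of a disk with $H=\infty$ needs a cutoff, and is postponed to section VI D.

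For real $f\ne0$, the term with $g_t$ drops out of $\langle f,\hat g_0f\rangle$,
which is therefore positive. If $\delta w$ is neglected, eq.~(\ref{contact}) is a
coercive variational inequality and has a unique solution $p_0$ for each
$h$ \cite{lions}. The force is then a single-valued function $F_0(h)$, and
eq.~(\ref{eom}) gives
\begin{equation}
e=1 .
\end{equation}

Static elasticity is the special case in which $\Phi({\bf k},0)$ is used. Its
solution already contains the asymmetric contact from which the tilt of
refs.~\cite{hk,kh} is computed. Thus, for small deformations, the static tilt does
not change $e$.

\subsection{Outline of the perturbation theory}

We now treat $\delta w$ as small, and evaluate it with the unperturbed pressure.
Since $p_0$ vanishes at the edge of the contact, the shift of the edge does not
contribute at first order. The change of the pressure at given $h$ satisfies
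$\hat g_0\delta p=-\delta w$ on the unperturbed contact.

Let $\phi=\partial p_0/\partial h$, which satisfies $\hat g_0\phi=1$ on the contact.
Let $\psi$ be the solution of the transposed equation $\hat g_0^T\psi=1$ on the same
region. Then
\begin{equation}
\langle\psi,1\rangle=\langle\psi,\hat g_0\phi\rangle=\langle1,\phi\rangle=F_0'(h),
\end{equation}
and
\begin{equation}
\delta F=\langle\hat g_0^T\psi,\delta p\rangle=-\langle\psi,\delta w\rangle
=-F_0'(h)\,\overline{\delta w},\qquad
\overline{\delta w}\equiv\frac{\langle\psi,\delta w\rangle}{\langle\psi,1\rangle}.
\end{equation}
The change of the normal kinetic energy is $-\int dt\,\dot h\,\delta F$. To first
order we obtain
\begin{equation}\label{master}
e-1=\frac{1}{mv_n^2}\int dt\,\dot F\,\overline{\delta w},
\end{equation}
where $F(t)$ is the force in the unperturbed impact.

If $\delta w$ is uniform over the contact, it has the form
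$\delta w(\omega)=\delta g(\omega)F(\omega)$, where
$F(\omega)=\int dt\,F\exp(i\omega t)$. In this case
\begin{equation}\label{master2}
e-1=-\frac{1}{\pi mv_n^2}\int_0^\infty d\omega\,\omega\,
{\rm Im}\,\delta g(\omega)\,|F(\omega)|^2 .
\end{equation}

\section{Oblique impact of a sphere}

\subsection{The unperturbed impact}

For $a\ll H$, the kernel of $\hat g_0$ is homogeneous of degree $-1$. The steady
contact is therefore self-similar, with size proportional to $\sqrt{Rh}$ and force
$F_0=Kh^{3/2}$. The constant $K/G\sqrt R$ depends only on $\mu$, $s_0$ and $\nu$.

As in Hertz's theory \cite{johnson}, the maximum depth is
$h_0=(5mv_n^2/4K)^{2/5}$, and $t_c=c_th_0/v_n$ with $c_t\simeq2.943$. We put
$a_0=\sqrt{Rh_0}$. Using $\dot h^2=v_n^2[1-(h/h_0)^{5/2}]$, we find
\begin{equation}
\int dt\,\dot F^2=\frac92K^2v_nh_0^2\int_0^1dy\,y\sqrt{1-y^{5/2}}
=\frac95\,{\sf B}\!\left(\tfrac45,\tfrac32\right)K^2v_nh_0^2 ,
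\end{equation}
where ${\sf B}$ is the beta function. The small parameter of the problem is
\begin{equation}\label{eps}
\epsilon\equiv\frac{\int dt\,\dot F^2}{mv_n^2Gc}
=\frac{45}{16}\,{\sf B}\!\left(\tfrac45,\tfrac32\right)\frac{c_t^3\,m}{\rho(ct_c)^3}
\simeq\frac{63.4\,m}{\rho(ct_c)^3}\propto v_n^{3/5}.
\end{equation}

\subsection{Impact on a half-space}

Let $\delta g({\bf r},\lambda)$ be the kernel which gives $\delta w$ from $p$, at the
Laplace variable $\lambda=-i\omega>0$. We write
${\bf r}=r(\cos\varphi,\sin\varphi)$, $s_\theta=s_0\cos\theta$ and
$\hat\Phi=A-i\mu\cos\theta\,B$. Changing the variable from $k$ to
$\sigma=\lambda/ck$, we have exactly
\begin{equation}\label{kernel}
\delta g=\frac{\lambda}{4\pi^2Gc}\int_0^{2\pi}d\theta\int_0^\infty
\frac{d\sigma}{\sigma^2}
\left[\hat\Phi(s_\theta+i\sigma)-\hat\Phi(s_\theta)\right]\exp(iq/\sigma),
\end{equation}
where $q=(\lambda r/c)\cos(\theta-\varphi)$. On the contact,
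$q=O(a_0/ct_c)=O(\epsilon)$.

We subtract $i\sigma\hat\Phi'(s_\theta)$ from the bracket for $\sigma<1$. The rest is
absolutely integrable, and we can set $q=0$ in it with an error $O(q\ln|q|)$. The
subtracted part is evaluated by
\begin{equation}
\int_0^1\frac{d\sigma}{\sigma}\exp(iq/\sigma)
=-\ln|q|-\gamma_E+\frac{i\pi}{2}\,{\rm sgn}\,q+O(q),
\end{equation}
where $\gamma_E$ is Euler's constant. Its coefficient is
$i\hat\Phi'=iA'(s_\theta)+\mu\cos\theta\,B'(s_\theta)$. Under
$\theta\to\theta+\pi$, the first term is odd and the second is even. Therefore only
the frictional term multiplies the logarithm, and we obtain
\begin{equation}\label{kernel2}
\delta g\simeq\frac{\lambda}{Gc}\left[\mu N\ln\frac{c}{\lambda r}-M
+\mu Y_e(\varphi)+Y_o(\varphi)\right],
\end{equation}
where
\begin{align}
N&=\frac{1}{4\pi^2}\int_0^{2\pi}d\theta\,\cos\theta\,B'(s_\theta),\label{N}\\
M&=-\frac{1}{4\pi^2}\int_0^{2\pi}d\theta\int_0^\infty\frac{d\sigma}{\sigma^2}\,
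{\rm Re}\left[A(s_\theta+i\sigma)-A(s_\theta)\right],\label{M0}\\
Y_o&=-\frac{1}{8\pi}\int_0^{2\pi}d\theta\,A'(s_\theta)\,{\rm sgn}\cos(\theta-\varphi),\\
Y_e&=\frac{1}{4\pi^2}\int_0^{2\pi}d\theta\,\cos\theta\,\Big\{
\int_0^\infty\frac{d\sigma}{\sigma^2}
\left[{\rm Im}\,B(s_\theta+i\sigma)-\sigma B'(s_\theta)\Theta(1-\sigma)\right]
\nonumber\\
&\hspace{42mm}-B'(s_\theta)\left[\gamma_E+\ln|\cos(\theta-\varphi)|\right]\Big\}.
\end{align}
Here $\Theta$ is the step function. Both $Y_e$ and $Y_o$ are bounded and vanish at
$s_0=0$. The function $Y_o$ is odd under ${\bf r}\to-{\bf r}$.

Let us determine the signs of $N$ and $M$. Since $B'$ is odd, eq.~(\ref{Bpos})
shows that the integrand of eq.~(\ref{N}) is positive. Thus
\begin{equation}\label{Npos}
N>0\quad(0<v_t<c_R),\qquad N=\frac{\chi^2+1}{32\pi}s_0+O(s_0^3).
\end{equation}

For $M$ we use the continuum version of eq.~(\ref{modes}),
\begin{equation}
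A(s)=\frac1\pi\int_0^\infty ds'\,{\rm Im}A(s'+i0)
\left(\frac{1}{s'-s}+\frac{1}{s'+s}\right).
\end{equation}
The weight ${\rm Im}A\ge0$ is supported in $s'\ge s_R$, and includes the delta
function of the Rayleigh pole. The two integrals in eq.~(\ref{M0}) are then done by
\[
\int_0^\infty\frac{d\sigma}{\sigma^2}\,{\rm Re}\left[\frac{1}{d\mp i\sigma}-\frac1d\right]
=-\frac{\pi}{2d^2},\qquad
\int_0^{2\pi}\frac{d\theta}{(s'\mp s_\theta)^2}=\frac{2\pi s'}{(s'^2-s_0^2)^{3/2}},
\]
with $d=s'\mp s_\theta>0$. We find
\begin{equation}\label{M}
M=\frac{1}{2\pi}\int_0^\infty ds\,\frac{s\,{\rm Im}A(s+i0)}{(s^2-s_0^2)^{3/2}}>0 .
\end{equation}

We now insert eq.~(\ref{kernel2}) into eq.~(\ref{master}). The prefactor $\lambda$
is a time derivative, so that the bracket acts on $\partial_tp_0=\dot h\phi$, whose
integral over the contact is $\dot F$. We decompose the logarithm as
\begin{equation}
\ln\frac{c}{\lambda r}=\ln\frac{ct_c}{a_0}-\ln(\lambda t_c)-\ln\frac{r}{a_0}.
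\end{equation}
The constant terms of the bracket contribute
$\epsilon[\mu N\ln(ct_c/a_0)-M]$ to $e-1$. The other terms contribute $\epsilon Y$,
where
\begin{equation}\label{Y}
Y=-\mu N\langle\ln(\omega t_c)\rangle_\omega
+\left\langle-\mu N\ln(r/a_0)+\mu Y_e+Y_o\right\rangle_r .
\end{equation}
The first average has the weight $\omega^2|F(\omega)|^2$. The second is taken over
time with the weight $\dot F^2$, and over ${\bf r}={\bf r}_1-{\bf r}_2$ with the
normalized weight $\psi({\bf r}_1)\phi({\bf r}_2)$.

In units of $a_0$ and $t_c$, the unperturbed impact does not depend on $v_n$. Hence
$Y$ depends only on $\mu$, $s_0$ and $\nu$. It vanishes at $s_0=0$. It also vanishes
at $\mu=0$, because then $\psi=\phi$ and the odd function $Y_o$ averages to zero.
Thus, we arrive at
\begin{equation}\label{main1}
e-1=\epsilon\left[\mu N\ln\frac{ct_c}{a_0}-M+Y+o(1)\right].
\end{equation}

At $\mu=0$ this is $1-e\simeq\epsilon M$. It agrees with the bound (\ref{bound}), and
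extends Hunter's law \cite{hunter} to all tangential speeds below $c_R$. We note that
ref.~\cite{hk} proposed the exponent $1/5$ for the radiation loss. The energy loss
obtained there is proportional to $v_n^{13/5}$, which also gives Hunter's exponent
$3/5$ after division by $v_n^2$.

For $\mu>0$ the logarithm dominates, because $ct_c/a_0\propto v_n^{-3/5}$. Let $v_*$
be the value of $v_n$ at which $\mu N\ln(ct_c/a_0)=M-Y$. Then
\begin{equation}\label{main1b}
e-1\simeq\frac35\,\mu N\epsilon\,\ln\frac{v_*}{v_n}.
\end{equation}
By eq.~(\ref{Npos}), {\it $e$ exceeds unity in sufficiently grazing impacts, however
small $\mu$ and $v_t$ are}. The expression (\ref{main1b}) has a maximum at
$v_n=v_*\exp(-5/3)$. The crossing and the maximum lie within the range of the
expansion when $\mu N$ is small.

\subsection{The effect of a finite thickness}

For finite $H$ we have $\omega_gt_c\to\infty$ as $v_n\to0$. By eq.~(\ref{gap}) we can
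expand $\Phi$ in $\omega$, and the leading term is
\begin{equation}
\delta g\simeq\lambda\int\frac{d^2k}{(2\pi)^2}\,
i\partial_\Omega\Phi({\bf k},v_tk\cos\theta)\exp(i{\bf k}\cdot{\bf r}).
\end{equation}
The factor $i\partial_\Omega\Phi$ is bounded for small $k$, and tends to
$i\hat\Phi'(s_\theta)/Gck^2$ for $kH\gg1$. We thus meet the same logarithmic integral
as before, with the cutoff $1/H$ in place of $\lambda/c$.

There is no counterpart of $M$, because $\partial_\Omega g_n$ is odd under
$\theta\to\theta+\pi$. For $r\ll H$ the kernel is
$(\lambda/Gc)[\mu N\ln(H/r)+\mu\tilde Y_e+Y_o]$, where $\tilde Y_e$ differs from $Y_e$
by a constant which vanishes at $s_0=0$.

The term of order $\omega^2$ is real and does not contribute to eq.~(\ref{master2}).
Since $F\propto t^{3/2}$ at the ends of the pulse, $|F(\omega)|^2$ decays as
$\omega^{-5}$. The term of order $\omega^3$ and the radiation at $\omega>\omega_g$
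therefore contribute only $O(\epsilon/\omega_g^2t_c^2)$, up to logarithms. We obtain
\begin{equation}\label{main2}
e-1=\epsilon\left[\mu N\ln\frac{H}{a_0}+Y_H+o(1)\right],
\end{equation}
where $Y_H=\langle-\mu N\ln(r/a_0)+\mu\tilde Y_e+Y_o\rangle_r$ is independent of
$v_n$, and vanishes if $\mu=0$ or $s_0=0$.

Because $a_0\propto v_n^{2/5}$, we again find $e>1$ with
$e-1\propto v_n^{3/5}\ln(1/v_n)$. The fixed bottom removes the radiation loss at this
order, but it leaves the gain.

\section{Oblique impact of a disk}

\subsection{The unperturbed impact}

Let us turn to a disk on a wall of finite thickness, which is the geometry of
refs.~\cite{hk,kh}. For $|x|\ll H$, the kernel of $\hat g_0$ is
\begin{equation}\label{g02}
g_0(x)\simeq\frac{A(s_0)}{\pi G}\ln\frac{\ell}{|x|}
+\frac{\mu B(s_0)}{2G}\,{\rm sgn}\,x ,
\end{equation}
where $\ell$ is proportional to $H$. We measure $x$ in units of $a=\sqrt{FR/G}$ and
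$p$ in units of $F/a$. Then $F$ disappears from eq.~(\ref{contact}), except for a
uniform displacement $A(s_0)F\ln(\ell/a)/\pi G$. Therefore
\begin{equation}
\frac{dh}{dF}=\frac{A(s_0)}{2\pi G}\ln\frac{F_*}{F},
\end{equation}
where $F_*$ is a constant of order $GH^2/R$.

The large parameter is $L=\ln(F_*/F_{\max})\simeq\ln(c/v_n)$. Up to relative
corrections $O(1/L)$, the contact is a linear spring with
\begin{equation}\label{Kd}
K_d=\frac{2\pi G}{A(s_0)L},\qquad t_c=\pi\sqrt{m/K_d}.
\end{equation}
At $s_0=0$ this is the known logarithmic form of the contact time \cite{gerl,hk}.
The force is a half sine with $\omega_0=\pi/t_c$, so that
\begin{equation}\label{pulse}
\int dt\,\dot F^2=\frac{K_d^2v_n^2t_c}{2},\qquad
|F(\omega)|^2=\frac{2K_d^2v_n^2(1+\cos\omega t_c)}{(\omega^2-\omega_0^2)^2}.
\end{equation}

\subsection{Impact on a wall of finite thickness}

In two dimensions the kernel $\delta g$ is continuous at $x=0$, because the change of
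$\Phi$ due to $\omega$ decays as $k^{-2}$. Thus $\delta w$ is uniform over the
contact, and we can use eq.~(\ref{master2}) with
\begin{equation}
\delta g(\omega)=\sum_{\cos\theta=\pm1}\int_0^\infty\frac{dk}{2\pi}
\left[\Phi({\bf k},v_tk\cos\theta+\omega)-\Phi({\bf k},v_tk\cos\theta)\right].
\end{equation}
We write this as $\delta g=-i\omega\mu\Gamma+\omega^2\tilde g(\omega)$ and put
$\Lambda=\tilde g(0)$. Since $g_n$ and $g_t$ are even in $\Omega$, we have
\begin{equation}\label{GL}
\Gamma=\frac1\pi\int_0^\infty dk\,\partial_\Omega g_t(k,kv_t),\qquad
\Lambda=\frac{1}{2\pi}\int_0^\infty dk\,\partial_\Omega^2g_n(k,kv_t)>0 .
\end{equation}

The first term of $\delta g$ contributes $\mu\Gamma K_d^2t_c/2m$ to $e-1$. In the
second term we use eq.~(\ref{pulse}) and let $t_c\to\infty$. The region
$\omega\sim\omega_0$ is negligible, because ${\rm Im}\,\tilde g=O(\omega)$ there. The
part with $\cos\omega t_c$ vanishes by the Riemann--Lebesgue lemma. What remains is
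\begin{equation}
-\frac{K_d^2}{m}\,\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\,
{\rm Im}\,\tilde g(\omega)=-\frac{K_d^2}{m}\Lambda .
\end{equation}
The last equality is the Kramers--Kronig relation for $\tilde g$, which is analytic
in the upper half plane and decays at infinity. With $K_d=\pi^2m/t_c^2$, the sum of
the two contributions is
\begin{equation}\label{disk}
e-1=\frac{\pi^4m}{t_c^4}\left[\frac{\mu\Gamma t_c}{2}-\Lambda+o(1)\right].
\end{equation}
The relative error $O(1/L)$ of the first term is included in $o(1)$, since
$t_c\propto L^{1/2}$. Equation (\ref{disk}) holds for every $v_t<c_R$.

For $v_t\ll c$, we expand the compliances as
\begin{equation}
g_{n,t}(k,\Omega)=g_{n,t}(k,0)+\frac{\Omega^2}{Gc^2k^3}f_{n,t}(kH)+O(\Omega^4).
\end{equation}
Up to relative corrections $O(s_0^2)$, this gives $\Gamma=2v_tHI/\pi Gc^2$ and
$\Lambda=H^2J/\pi Gc^2$, where
\begin{equation}\label{IJ}
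I=\int_0^\infty\frac{d\zeta}{\zeta^2}f_t(\zeta),\qquad
J=\int_0^\infty\frac{d\zeta}{\zeta^3}f_n(\zeta)
\end{equation}
depend only on $\nu$. Thus, we obtain
\begin{equation}\label{main3}
e\simeq1+\frac{\pi^3m}{\rho H^2}\left(\frac{H}{ct_c}\right)^4
\left[\mu I\,\frac{v_nt_c}{H}\tan\gamma-J\right].
\end{equation}

We have $J>0$ from eq.~(\ref{GL}), and the next subsection proves $I>0$ for
$\nu\le7/16$. In this range $e$ increases linearly with $\tan\gamma$ at fixed $v_n$,
and crosses unity at
\begin{equation}\label{crit}
\tan\gamma_c=\frac{J}{\mu I}\,\frac{H}{v_nt_c}.
\end{equation}
In other words, {\it $e$ exceeds unity when the distance $v_tt_c$ traveled during the
contact is longer than $JH/\mu I$}. The crossing lies within the low speed regime,
because $s_0=JH/(\mu Ict_c)\to0$ there as $v_n\to0$.

\subsection{Evaluation of the coefficients}

We first calculate $f_n$ and $f_t$. Let $\eta=k(H-z)$, $u_x=U(\eta)\sin kx$ and
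$u_z=-W(\eta)\cos kx$. The static equations of elasticity are
\begin{equation}
U''-U=\frac{2(U+W')}{\chi-1},\qquad W''-W=-\frac{2(U+W')'}{\chi-1}.
\end{equation}
Two independent solutions which vanish at the bottom are
\begin{equation}
\begin{aligned}
(U_1,W_1)&=(\chi\sinh\eta+\eta\cosh\eta,\ -\eta\sinh\eta),\\
(U_2,W_2)&=(\eta\sinh\eta,\ \chi\sinh\eta-\eta\cosh\eta).
\end{aligned}
\end{equation}
In units of $Gk$, the amplitudes of the tangential and the outward normal tractions
are $T=U'-W$ and $Q=2W'+(3-\chi)(U+W')/(\chi-1)$. With $\zeta=kH$ and $\xi=2\zeta$,
their values at the surface are
\begin{equation}
\begin{aligned}
T_1&=(\chi+1)\cosh\zeta+\xi\sinh\zeta,& Q_1&=-(\chi-1)\sinh\zeta-\xi\cosh\zeta,\\
T_2&=-(\chi-1)\sinh\zeta+\xi\cosh\zeta,& Q_2&=(\chi+1)\cosh\zeta-\xi\sinh\zeta .
\end{aligned}
\end{equation}
Writing $S=\sinh\xi$ and $C=\cosh\xi$, we have
\begin{equation}
D\equiv T_1Q_2-T_2Q_1=\chi^2+1+2\chi C+\xi^2 .
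\end{equation}
A unit tangential load produces the two solutions with the coefficients
$(Q_2,-Q_1)/GkD$. For a unit normal load the coefficients are $(-T_2,T_1)/GkD$.

Let ${\cal L}$ be the static elastic operator. Differentiation of
$({\cal L}-\rho\Omega^2)^{-1}$ shows that the coefficient of $\Omega^2$ in a
compliance is $\rho$ times the overlap of the two corresponding static fields.
Therefore
\begin{equation}
\begin{aligned}
D^2f_n&=T_2^2O_{11}+T_1^2O_{22}-2T_1T_2O_{12},\\
D^2f_t&=-Q_2T_2O_{11}-Q_1T_1O_{22}+(Q_2T_1+Q_1T_2)O_{12},
\end{aligned}
\end{equation}
where $O_{ij}=\int_0^\zeta d\eta\,(U_iU_j+W_iW_j)$ are given by
\begin{equation}
\begin{aligned}
8O_{11},\ 8O_{22}&=(2\chi^2+2+\xi^2)S-2\chi^2\xi-2\xi C\pm2\chi(\xi C-S),\\
8O_{12}&=(\xi^2+2)C-2\xi S-2 .
\end{aligned}
\end{equation}
Multiplying out, we find
\begin{align}
8D^2f_t={}&2\chi^2(\chi^2+1)S^2-2\chi^2\xi(\chi^2-1+\xi^2)S
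-2(\chi-1)(\chi-1+\xi^2)C\nonumber\\
&+2(\chi-1)^2-(3\chi^2+1)\xi^2-\xi^4,\label{ft}\\
8D^2f_n={}&2\chi^2(\chi^2+5)SC
-2\xi(\chi^4+\chi^3+\chi^2+5\chi-2+\chi^2\xi^2)C\nonumber\\
&+2\left[3\chi^3-\chi^2+3\chi+1-(2\chi^2-2\chi-1)\xi^2\right]S\nonumber\\
&-2\xi(2\chi^3+3\chi^2-2\chi+3+2\xi^2).\label{fn}
\end{align}
As a check, $f_t\to(\chi^2+1)/16$ and $f_n\to(\chi^2+5)/16$ for $\xi\to\infty$. These
are the coefficients of $s^2$ in $B$ and $A$. For $\xi\to0$ we recover the
one-dimensional result $f_n\simeq\kappa^2\zeta^3/3$, and
\begin{equation}\label{ftsmall}
8D^2f_t=\frac{(\chi+1)^2(4\chi^2-8\chi-1)}{12}\,\xi^4+O(\xi^6).
\end{equation}

Next, we prove $I>0$. Equation (\ref{ftsmall}) shows that $f_t$ is not always
positive, so we add a total derivative. The function $(C-1-\xi^2/2)/\xi D$ vanishes
at $\xi=0$ and at infinity. Its derivative is $b(\xi)/\xi^2D^2$, where
\begin{align}
b={}&(\chi+1)(\chi+1+\xi^2)\xi S-2\chi C^2-\left[(\chi-1)^2+(\chi+3)\xi^2\right]C
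\nonumber\\
&+\chi^2+1+\tfrac12(5-\chi^2)\xi^2+\tfrac12\xi^4
=\tfrac18(\chi+1)^2\xi^4+O(\xi^6).
\end{align}
Hence
\begin{equation}\label{Irho}
I=\frac14\int_0^\infty d\xi\,\frac{{\cal R}(\xi)}{\xi^2D^2},\qquad
{\cal R}=8D^2f_t+\chi(\chi^2+1)\,b .
\end{equation}
The terms with $S^2$ and $C^2$ combine into a constant, and we are left with
\begin{equation}
{\cal R}=(d_3\xi^3+d_1\xi)S-(d_2\xi^2+d_0)C+(\text{a polynomial of degree four}),
\end{equation}
where
\begin{equation}
\begin{aligned}
d_3&=\chi^4+\chi^3-\chi^2+\chi,& d_2&=\chi^4+3\chi^3+\chi^2+5\chi-2,\\
d_1&=\chi^5+2\chi^3+4\chi^2+\chi,& d_0&=\chi^5-2\chi^4+2\chi^3-3\chi+2 .
\end{aligned}
\end{equation}

The function ${\cal R}$ is even, and its Taylor series begins with
\begin{equation}
\frac{(\chi+1)^2(3\chi^3+8\chi^2-13\chi-2)}{24}\,\xi^4 .
\end{equation}
The cubic factor increases for $\chi\ge1$ and equals $7/64$ at $\chi=5/4$. For even
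$j\ge6$, the coefficient of $\xi^j/j!$ is
\begin{equation}
j(j-1)\left[(j-2)d_3-d_2\right]+jd_1-d_0 .
\end{equation}
This is positive for $\chi\ge1$, because $d_3$ and $d_1$ are positive and
\begin{equation}
4d_3-d_2=(\chi^2-1)(3\chi^2+\chi-2)\ge0,\qquad
d_1-d_0=2\chi^4+4\chi^2+4\chi-2>0 .
\end{equation}
Thus ${\cal R}>0$ for all $\xi>0$ when $\chi\ge5/4$, and we conclude
\begin{equation}
I>0\qquad\text{for}\quad0\le\nu\le7/16 .
\end{equation}
This range covers all problems of plane stress, for which $\chi\ge5/3$.

To indicate the magnitudes, the trapezoidal rule with unit steps up to $\xi=8$,
supplemented by the asymptotic tails, gives the rough values $I\approx0.36$ and
$J\approx0.24$ at $\nu=0$.

\subsection{Impact on a half-plane}

For $H=\infty$, the full kernel in the moving frame depends only on $\lambda x/c$.
For small argument it has the form (\ref{g02}) with $\ell$ proportional to
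$c/\lambda$. We take $\ell=ct_c$ in $\hat g_0$, so that
\begin{equation}
\delta g=-\frac{A(s_0)}{\pi G}\ln(\lambda t_c)+(\text{a real constant}).
\end{equation}
Then ${\rm Im}\,\delta g=A(s_0)/2G$ for $\omega>0$, which does not contain $\mu$. An
integration by parts gives
\[
4\int_0^\infty dy\,\frac{y\cos^2(\pi y/2)}{(y^2-1)^2}=\pi\,{\rm Si}(\pi)-2 ,
\]
where ${\rm Si}$ is the sine integral. Equations (\ref{master2}), (\ref{Kd}) and
(\ref{pulse}) now yield
\begin{equation}\label{halfplane}
1-e\simeq\frac{\pi\,{\rm Si}(\pi)-2}{L}\simeq\frac{3.82}{\ln(c/v_n)}
\end{equation}
for all $\mu$ and $v_t<c_R$. Among the four geometries, this is the only one in which
the anomaly is absent in the grazing limit.

\section{Discussion}

First, let us discuss the origin of the gain. In the frame of the projectile, the
inertial force in the wall is $-\rho(\partial_t-v_t\partial_x)^2{\bf u}$. It contains
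the gyroscopic term $2\rho v_t\partial_x\partial_t{\bf u}$. When this term acts on
the deformation caused by friction, it displaces the surface by an amount
proportional to $\mu v_t\dot F$. The positive signs of $N$ and $I$ mean that the wall
yields more during compression than during restitution. The hysteresis loop is then
traversed in the direction opposite to that of a viscous contact, and the energy is
taken from the tangential motion.

The destabilizing effect of gyroscopic and nonconservative forces acting together is
known in structural dynamics \cite{ono,kirillov}. What we add is its presence in the
local contact of an impact, together with its sign and size.

Second, the theory makes predictions which distinguish it from the static picture.
The gain vanishes when the density of the wall tends to zero. It changes sign when a
strong top spin reverses the slip, because this replaces $\mu$ by $-\mu$. For a disk,
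the critical angle depends on the thickness through eq.~(\ref{crit}).

In addition, eqs.~(\ref{main1b}) and (\ref{disk}) show that $e$ rises above unity,
passes through a maximum and returns to unity when $\tan\gamma$ is increased at fixed
speed. A maximum was also seen in refs.~\cite{hk,kh}, where it was attributed to a
decrease of the friction. Here it appears with constant $\mu$.

Third, we estimate the effects omitted from the calculation. The finite slope of the
contact gives relative corrections $O(a/R)$. In steady sliding they only modify
$F_0(h)$, and so they do not change $e$ by themselves. The change of $\dot X$
contributes $O(v_n/c)$ to $e$. For a sphere, the unsteady deviation of the slip from
the $x$ direction contributes $O(v_n/v_t)$. All of these are smaller than the
retained terms as $v_n\to0$.

The viscous loss of a real wall is not smaller in this
limit \cite{kuwabara,brilliantov}, and must be added to our results. The mechanism is
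thus most relevant to soft walls with weak damping, for which $v_t/c$ can be
appreciable. On a half-space, the required ratio $ct_c/a_0$ is exponentially large in
$1/\mu N$, so that a wall of finite thickness is much more favorable.

Finally, we do not claim a quantitative explanation of the existing data. The plate
of Louge and Adams \cite{louge} deforms plastically at speeds far below $c$. The
simulation of refs.~\cite{hk,kh} has rough surfaces and a contact as wide as the
radius of the disk. Both lie outside our limit, and other mechanisms may dominate
there. A direct test would be a simulation with smooth surfaces, a prescribed $\mu$
and small $v_n$.

\section{Summary}

We have derived the normal restitution coefficient of grazing impacts from the
elastodynamics of the wall. Below the Rayleigh speed, neither friction nor the
inertia of the wall alone can make $e$ exceed unity, but their combination does. For
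a sphere, eqs.~(\ref{main1}) and (\ref{main2}) extend Hunter's theory to oblique
impacts, and give $e>1$ in the grazing limit for arbitrarily weak friction. For a
disk on a wall of finite thickness, eq.~(\ref{main3}) gives $e$ and the critical
angle in terms of the material constants and the geometry alone. The extension to
large deformations and to speeds above the Rayleigh speed remains open.

\end{document}
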